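\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tP}{\tilde P}

\title{Curvature, decay of correlations and update rates\\ for the heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider spin systems on arbitrary graphs of bounded degree. We prove that the influences between spins are summable if and only if, for some choice of bounded site-dependent update rates, the single-site heat bath contracts local oscillations exponentially fast under every boundary condition. This heat bath has positive coarse Ricci curvature at a bounded time scale, and its empirical means obey size-independent error estimates from every starting point. The freedom in the rates is necessary. We construct Ising models with summable influences for which the usual heat bath has no such curvature and, in infinite volume, has a periodic orbit. In particular, the ergodicity of a stochastic Ising model can depend on a bounded change in the speeds of its clocks.
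\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Joulin and Ollivier \cite{JO} obtained nonasymptotic confidence intervals for Markov chain Monte Carlo that hold from any starting point. Their hypothesis is positive curvature \cite{Oll}, that is, contraction in a transportation distance. For the heat bath of a spin system it is checked through Dobrushin's condition \cite{Dob} or path coupling \cite{BD}, and these criteria usually fail before the high-temperature regime ends. This raises the question of the true range of the method. Does decay of correlations in the target measure suffice to make the heat bath positively curved?

On $\mathbb Z^d$, the corresponding question for local observables has a classical answer. Following Dobrushin and Shlosman \cite{DS} and Aizenman and Holley \cite{AH}, Stroock and Zegarlinski \cite{SZ} proved that strong spatial mixing is equivalent to exponential convergence of the heat bath, uniformly in the volume, the boundary condition and the starting point. Arguments of this kind use the subexponential growth of the lattice \cite{DSVW}. On general graphs there are substitutes for monotone systems \cite{MS}, and for dynamics that resample large blocks \cite{W05}. For the single-site dynamics, contraction implies spectral independence \cite{BCC}, while spectral or coupling independence implies optimal bounds on the gap and the mixing time \cite{CLV,CF}. The latter results do not give back contraction, and the burn-in they provide for a single spin grows with the size of the system.

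We answer the question on all graphs of bounded degree, under the natural form of the Dobrushin--Shlosman condition, which is summability of influences. The answer is yes, provided that different sites may be updated at different rates. The rates are constant in time, have bounded ratios, and can be read off a coloring of the graph. The resulting contraction property is equivalent to the static condition (Theorem~\ref{thm:main}). No assumption of monotonicity or of volume growth is needed, and no block is ever resampled.

For equal rates the answer is no. We exhibit zero-field Ising models with summable influences and a uniform spectral gap whose usual heat bath amplifies a single disagreement by a power of the number of sites. Its empirical means keep a bias of order one for a logarithmically long time, and forever in infinite volume (Theorems~\ref{thm:equal} and~\ref{thm:infinite}). So the Stroock--Zegarlinski theorem is false on general graphs in its usual form, and becomes true after a bounded change of rates. To our knowledge, both statements are new.

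The positive result rests on averaging over fast variables, a classical idea (see, e.g., \cite{Kur}). The difficulty is to carry it out for oscillations rather than expectations, and uniformly in the volume. The counterexample imitates a phenomenon from circuit theory: a passive filter can have a gain larger than one at a nonzero frequency \cite{Eps}.

\section{Preliminaries and statement of the results}

\subsection{Notation}

\subsubsection*{Spin systems}
Let $V$ be the vertex set of a graph with $n$ vertices and degrees at most $\Delta$, where $\Delta\ge2$. Let $S$ be a set with $q$ elements, and let $\pi$ be a positive probability measure on $S^V$. For $\Lambda\subset V$, let $\pi_\Lambda^x$ be $\pi$ conditioned to agree with $x$ outside $\Lambda$, and put $E_\Lambda f(x)=\pi_\Lambda^x(f)$. We write $p_v(\cdot|x)$ for the conditional law of the spin at $v$ given the other spins.

\medskip\noindent\textbf{Standing assumption.} The law $p_v(\cdot|x)$ depends only on the spins at the neighbors of $v$. For some $b>0$, we have $\|p_v(\cdot|x)-p_v(\cdot|y)\|_{\TV}\le1-b$ for all $v,x,y$.

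\subsubsection*{The heat bath}
Given rates $r\in[0,1]^V$, the heat bath $(X_t)$ has generator and semigroup
\[
L=\sum_{v\in V}r_v(E_v-I),\qquad P_t=e^{tL}.
\]
We denote by $P_t^\Lambda$ the semigroup in which the rates outside $\Lambda$ are set to zero. When the rates are bounded below, a unit of time costs of order $n$ updates. The \emph{usual} heat bath has all rates equal to $1$.

\subsubsection*{Influences}
For a nonnegative matrix $K$, let $\|K\|$ be the largest of its row sums and column sums. This norm is submultiplicative and dominates the operator norms on $\ell^1$, $\ell^2$ and $\ell^\infty$. Put $a(v,v)=1$ and, for $u\ne v$,
\[
a(u,v)=\max\bigl\|\pi_\Lambda^x(\text{spin at }u\in\cdot)-\pi_\Lambda^y(\text{spin at }u\in\cdot)\bigr\|_{\TV}.
\]
The maximum is over all $\Lambda$ containing $u$ but not $v$, and all $x,y$ that differ only at $v$. We say that the influences are \emph{summable} with constant $M$ if $\|a\|\le M$. Dobrushin's condition asks for a similar sum to be less than one, whereas $M$ is arbitrary.

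\subsubsection*{Oscillations and curvature}
Let $\delta_v(f)$ be the maximum of $|f(x)-f(y)|$ over $x,y$ that differ only at $v$, and let $\delta(f)=(\delta_v(f))_{v\in V}$. The Lipschitz constant of $f$ for the Hamming distance $d$ is $\|\delta(f)\|_\infty$. A Markov kernel $P$ has curvature at least $\kappa$ for a given metric if it contracts the associated Wasserstein distance by the factor $1-\kappa$. For the Hamming distance we set
\[
w(t)=\max_{x\ne y}\frac{W_1(P_t(x,\cdot),P_t(y,\cdot))}{d(x,y)}
=\max_{f}\frac{\|\delta(P_tf)\|_\infty}{\|\delta(f)\|_\infty},
\]
where the equality is Kantorovich duality.

\subsection{Results}

\subsubsection*{Curvature from decay of correlations}

\begin{theorem}[Characterization]\label{thm:main}
Assume that $\|a\|\le M$. There are rates $r\in[r_*,1]^V$ and nonnegative matrices $K_t$, piecewise continuous in $t$, such that
\begin{equation}\label{eq:main}
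\delta_v(P_t^\Lambda f)\le\sum_{u\in\Lambda}K_t(v,u)\,\delta_u(f),\qquad \|K_t\|\le Ce^{-\gamma t},
\end{equation}
for all $t\ge0$, all $f$, all $\Lambda\subset V$ and all $v\in\Lambda$. The constants $r_*,C,\gamma>0$ depend only on $q,\Delta,b,M$. The rates depend only on these parameters and on the graph.

Conversely, if \eqref{eq:main} holds for some rates in $(0,1]$, then $\|a\|\le1+\Delta C/\gamma$.
\end{theorem}

In particular $w(t)\le Ce^{-\gamma t}$. The kernel $P_{t_0}$, with $t_0=\gamma^{-1}\log(2C)$, therefore has curvature at least $1/2$ for the Hamming distance, and the results of \cite{JO} apply to it. Since \eqref{eq:main} controls rows as well as columns, we get estimates in which the number of sites does not appear at all. Let
\[
\hat\pi(f)=\frac1T\int_{T_0}^{T_0+T}f(X_t)\,dt .
\]

\begin{cor}[Error estimates]\label{cor:mcmc}
For the rates of Theorem~\ref{thm:main} there is $C'=C'(q,\Delta,b,M)$ such that, for every starting point $x$, every nonconstant $f$, and all $T_0\ge0$, $T\ge1$, $s>0$,
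\begin{gather*}
|\E_x\hat\pi(f)-\pi(f)|\le\frac{C'e^{-\gamma T_0}}{T}\,\|\delta(f)\|_1,\\
\mathbb P_x\bigl(|\hat\pi(f)-\E_x\hat\pi(f)|\ge s\bigr)\le
2\exp\Bigl(-\frac{Ts^2}{C'(\|\delta(f)\|_2^2+s\|\delta(f)\|_\infty)}\Bigr).
\end{gather*}
\end{cor}

\subsubsection*{Equal rates}
Both conclusions can fail for the usual heat bath.

\begin{theorem}[Failure for equal rates]\label{thm:equal}
There are constants $\Delta,b,M,C,\alpha>0$ and zero-field Ising models with arbitrarily many sites which satisfy the standing assumption and $\|a\|\le M$, whose usual heat bath has spectral gap at least $1/2$, and for which this heat bath has the following properties.
\begin{itemize}
\item[(i)] $\displaystyle\int_0^\infty w(t)\,dt\ge n^\alpha/C$.
\item[(ii)] There is a product $f$ of two spins such that
\[
\max_x|\E_x\hat\pi(f)-\pi(f)|\ge\alpha\qquad\text{whenever $T\ge C$ and $T_0+T\le\alpha\log n$.}
\]
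\end{itemize}
\end{theorem}

Part (i) cannot be circumvented by a change of metric. Suppose that $d\le d'\le\Theta d$. If the discrete-time chain $I+L/n$ has curvature $\kappa>0$ for $d'$, then $w(t)\le\Theta e^{-n\kappa t}$, so that $\kappa\le C\Theta n^{-1-\alpha}$. Similarly, $w$ is submultiplicative and $w(t)\le e^{\Delta t}$. So if $P_t$ has curvature at least $1/2$ for $d'$, then $e^{\Delta t}\ge n^\alpha/(C\Theta)$.

On an infinite graph the heat bath is a Feller process \cite[Chapter I]{Lig}, and the difference between the two choices of rates becomes qualitative.

\begin{theorem}[Ergodicity depends on the clocks]\label{thm:infinite}
There is a zero-field Ising model with bounded couplings, on an infinite graph of bounded degree, which has a unique Gibbs measure $\pi$ and the following properties.
\begin{itemize}
\item[(i)] For some rates in $[r_*,1]$, with $r_*>0$, every local function satisfies
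$\|P_tf-\pi(f)\|_\infty\le Ce^{-\gamma t}\|\delta(f)\|_1$.
\item[(ii)] The usual heat bath has a nonconstant periodic orbit $t\mapsto\mu P_t$ and an invariant measure other than $\pi$. There are a starting point and a local function $f$ for which, with positive probability, $\hat\pi(f)$ converges as $T\to\infty$ to a limit different from $\pi(f)$.
\end{itemize}
\end{theorem}

\subsubsection*{Comparison to spectral methods}
The Dirichlet forms of the two heat baths in Theorem~\ref{thm:infinite} agree up to the factor $1/r_*$. They therefore satisfy the same Poincar\'e and logarithmic Sobolev inequalities, up to constants. It follows that on general graphs no criterion that is stable under comparison of Dirichlet forms can characterize ergodicity, or curvature at a bounded time scale.

\subsubsection*{What is not proved}
The ratios between our rates are very large, so Theorem~\ref{thm:main} is not a practical tuning rule. It gives curvature for $P_{t_0}$, not for a single update. Also, in $\|a\|$ the worst boundary condition is chosen separately for each pair of sites. We do not treat weaker conditions such as coupling independence, which would be needed to reach the uniqueness threshold of the hard-core model.

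\section{Examples and applications}

In this section $S=\{-1,1\}$ and $\pi(x)\propto\exp(\sum_{\{u,v\}}J_{uv}x_ux_v+\sum_vh_vx_v)$. The standing assumption holds with $b$ depending only on $\max_v\sum_u|J_{uv}|$.

\subsection{Ferromagnets}
Let $J\ge0$. The inequality of Ding, Song and Sun \cite{DSS} states that the effect of a boundary condition on a spin is largest in zero field. Hence $a(u,v)\le\langle x_ux_v\rangle$, the zero-field correlation. Corollary~\ref{cor:mcmc} thus applies, with arbitrary fields, whenever the zero-field susceptibility $\max_u\sum_v\langle x_ux_v\rangle$ is bounded. In this monotone case the censoring method of \cite{MS} is also available.

\subsection{Spin glasses}
Let the signs of the couplings be arbitrary. On a tree, influences multiply along paths and an edge contributes at most $\tanh|J_e|$. Weitz's tree of self-avoiding walks \cite{W06} then bounds $a(u,v)$ by the sum of $\prod_e\tanh|J_e|$ over the self-avoiding paths from $u$ to $v$. So if $|J_e|\le\beta$, our results hold as soon as $(\Delta-1)\tanh\beta<1$. More generally, if at most $C\nu^k$ self-avoiding paths of length $k$ start at any vertex, they hold for $\nu\tanh\beta<1$. The condition used in \cite{JO} is $\Delta\tanh\beta<1$.

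\subsection{A tree of delay lines}\label{sec:model}
We now define the model behind Theorems~\ref{thm:equal} and~\ref{thm:infinite}. Take the rooted $D$-ary tree of height $H$. Its root is $o$, and a vertex $w$ has depth $|w|$ and parent $\bar w$. Each vertex $w$ carries seven spins $x_{w,0},\dots,x_{w,6}$. We call $x_w=x_{w,0}$ the \emph{hub} and the other six spins the \emph{line}. Given $\beta>0$ and $0<c<1$, put
\[
\theta=\tanh\beta,\qquad\lambda=\theta^{-6},\qquad Y_w=\lambda x_{w,6}-x_w,
\]
and
\begin{equation}\label{eq:model}
\pi(x)\propto\exp\Bigl(\beta\sum_w\sum_{j=1}^6x_{w,j-1}x_{w,j}+\frac cD\sum_{w\ne o}x_{\bar w}Y_w\Bigr).
\end{equation}
The degrees are at most $2D+2$, and $D^H\le n\le14D^H$. The hub of $w$ receives from its children the field $h_w=\frac cD\sum_{\bar u=w}Y_u$.

A hub acts on its parent twice: directly, and with the opposite sign through its line. At equilibrium the two actions cancel, and pinning spins can at best remove one of them. In the dynamics the second action is delayed, so at a suitable frequency the two add up. For small $\beta$ and large $D$, a weak signal $e^{zt}$ is multiplied at each level by about $cG(z)$, where
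\[
G(z)=(1+z)^{-7}-(1+z)^{-1}.
\]
Let $\omega=1/\sqrt3$. Then $(1+i\omega)^6=-64/27$, and
\begin{equation}\label{eq:G}
|G(i\omega)|=\frac{91\sqrt3}{128}>1.23,\qquad |G(im\omega)|\le\frac{65}{128}\quad\text{for }|m|\ge3 .
\end{equation}
We fix a small absolute constant $\eta>0$ and set $c=(1+\eta^2)/|G(i\omega)|<1$. We then take $\beta$ small enough, and finally $D$ large enough. None of these choices depends on $H$.

\begin{prop}\label{prop:static}
The measure \eqref{eq:model} satisfies $\|a\|\le14D^2/(c^2(1-c))$. Its usual heat bath has spectral gap at least $1/2$, and this remains true after deleting any edges or sites.
\end{prop}

\begin{proof}
Summing out a spin with field $h$ that lies between couplings $J_1,J_2\ge0$ produces fields and a coupling $J'$ with
\[
e^{4J'}=\frac{\cosh2h+\cosh2(J_1+J_2)}{\cosh2h+\cosh2(J_1-J_2)}.
\]
Hence $0\le\tanh J'\le\tanh J_1\tanh J_2$. Under any pinning, the line of $w$ therefore couples $x_w$ to $x_{\bar w}$ with a strength $J'\ge0$ such that $\tanh J'\le\theta^6\tanh(c\lambda/D)\le\tanh(c/D)$. The total coupling $J'-c/D$ has modulus at most $c/D$. So the influence of either hub on the other is at most $c/D$.

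If a site $z$ separates $u$ from $v$, then $a(u,v)\le a(u,z)a(z,v)$. Let $u$ and $v$ be carried by tree vertices at distance $k\ge2$. The $k-1$ intermediate hubs separate them, so $a(u,v)\le(c/D)^{k-2}$. This bound is trivial for $k\le2$. For fixed $u$ there are at most $14D^k$ such sites $v$, and the first claim follows.

The matrix $(|J_{uv}|)$ has $\ell^2$ operator norm at most $2\beta+4\lambda/\sqrt D\le1/4$. Eldan, Koehler and Zeitouni \cite{EKZ} proved that the gap of the usual heat bath of an Ising model is at least $1-(\lambda_{\max}(J)-\lambda_{\min}(J))$. This gives the second claim.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Throughout this subsection, constants depend only on $q,\Delta,b,M$ unless stated otherwise. Inequalities between vectors or matrices are entrywise.

Let $A$ be the adjacency matrix of the graph. Call a nonnegative matrix \emph{local} if it is bounded by $Ce^{CA}$ for a constant $C$. Sums and products of local matrices are local. Let $K^{>\rho}$ be the matrix $K$ with its entries at graph distance at most $\rho$ set to zero. If $K$ is local, then $\|K^{>\rho}\|\le C\sum_{k>\rho}(C\Delta)^k/k!$. Consequently, if $K,K',K''$ are local and $\|K\|\le1/2$, then
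\begin{equation}\label{eq:tight}
\Bigl\|\Bigl(K'\sum_{j\ge0}K^jK''\Bigr)^{>\rho}\Bigr\|\longrightarrow0\qquad(\rho\to\infty),
\end{equation}
at a speed that depends only on the constants. To see this, truncate the series.

We measure oscillations together with the rates, through the vector
\[
\xi_v(f)=r_v\,\delta_v(f).
\]
For $B\subset V$, the vector $\xi_B$ is $\xi$ with its entries outside $B$ set to zero. We have $\delta_v(E_uf)\le\delta_v(f)+A(v,u)\delta_u(f)$. Since all rates are at most $1$, it follows that
\begin{equation}\label{eq:crude}
\delta(P_tf)\le\delta(f)+\int_0^tA\,\xi(P_{t'}f)\,dt',\qquad
\delta(P_tf)\le e^{tA}\delta(f),\qquad \xi(P_tf)\le e^{tA}\xi(f).
\end{equation}

The converse part of the theorem is now immediate. Let $f$ be the indicator of an event determined by the spin at $u\in\Lambda$, and let $v\notin\Lambda$. Since $P_t^\Lambda f\to E_\Lambda f$, \eqref{eq:main} and \eqref{eq:crude} give
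\begin{equation}\label{eq:converse}
a(u,v)\le\int_0^\infty(AK_t)(v,u)\,dt\qquad(u\ne v).
\end{equation}

For the direct part, put $\bar a=Aa$, so that $\|\bar a\|\le\Delta M$. Call a set $U$ \emph{sparse} if the matrix $(\bar a(u,v)1_{u\ne v})_{u,v\in U}$ has norm at most $b/4$. The set $V$ can be partitioned into $k=\lceil8\Delta M/b\rceil$ sparse sets, by an argument of Lov\'asz \cite{Lov}. Give each pair the weight $\bar a(u,v)+\bar a(v,u)$, and choose a partition that minimizes the total weight inside the classes. Then each site has weight at most $2\Delta M/k$ toward its own class, since otherwise it could be moved.

We assign rates to the classes one at a time, each class being much slower than the previous ones. The induction hypothesis has to allow for the slower classes that are still to come.

\medskip\noindent\textbf{Property $(\star)$.} A set $B$, with rates $(r_w)_{w\in B}$ bounded below by a positive constant, has property $(\star)$ if there are constants $\tau,\eps_0>0$ and local matrices $K,K'$ with $\|K\|\le1/2$ such that
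\[
\xi_B(P_\tau f)\le K\xi_B(f)+K'\xi_{B^c}(f)\qquad\text{for all }f.
\]
This is required for every heat bath in which each $w\in B$ has rate $r_w$ or $0$ and each other site has rate at most $\eps_0$. The vector $\xi$ always refers to the rates actually in use.

\begin{lem}\label{lem:step}
Suppose that $B$ has property $(\star)$, and let $U$ be a sparse set disjoint from $B$. If the sites of $U$ receive a small enough constant rate $\eps$, then $B\cup U$ has property $(\star)$.
\end{lem}

\begin{proof}
Let $W=V\setminus(B\cup U)$. Consider a heat bath with rates $r_w$ or $0$ on $B$, rates $\eps$ or $0$ on $U$, and rates at most $\eps$ on $W$, where $\eps\le\eps_0$. We shall choose a radius $\rho$, then a time $T=N\tau$ with $N$ an integer, and then $\eps$.

Write $\xi=\xi(f)$. The symbol $O(\xi)$ stands for a quantity bounded by a local matrix applied to $\xi$. Constants in $O(\cdot)$ may depend on $\rho$ and $N$, but not on $\eps$. The constant $C_1$ depends on none of $\rho,N,\eps$.

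\smallskip\emph{Step 1: the fast sites.} By \eqref{eq:crude}, for $t\le T$,
\begin{equation}\label{eq:slow}
\xi_{B^c}(P_tf)\le\xi_{B^c}+\eps\,O(\xi).
\end{equation}
Put $R=\sum_{j<N}K^j$. Iterating $(\star)$ gives, for $k\le N$,
\begin{equation}\label{eq:fast}
\xi_B(P_{k\tau}f)\le K^k\xi_B+RK'\xi_{B^c}+\eps\,O(\xi).
\end{equation}
Using \eqref{eq:crude} between consecutive multiples of $\tau$, we deduce
\begin{equation}\label{eq:int}
\int_0^TA\,\xi(P_tf)\,dt\le G_1\xi_B+TG_2\xi_{B^c}+\eps\,O(\xi),
\end{equation}
where $G_1=\tau Ae^{\tau A}R$ and $G_2=Ae^{\tau A}(I+RK')$. The norms of $RK'$ and $G_1$ are at most $C_1$. By \eqref{eq:tight} we can fix $\rho$ so that $\|G_2^{>\rho}\|\le b/4$ for all $N$.

\smallskip\emph{Step 2: freezing the nearby slow sites.} Let $v\in U$ have rate $\eps$. Let $F$ be the set of sites of $U$ that have rate $\eps$ and lie within distance $\rho$ of $v$. Let $\tP_t$ be the semigroup in which the rates on $F$ are set to zero, and let $\tilde r$ denote its rates. Step 1 applies to $\tP_t$, with the entries of $\xi$ on $F$ removed. So \eqref{eq:crude} and \eqref{eq:int} give
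\begin{equation}\label{eq:frozen}
\eps\,\delta_v(\tP_Tf)\le\bigl[\xi+\eps G_1\xi_B+\eps TG_2^{>\rho}\xi_U+\eps^2O(\xi)+O(\xi_W)\bigr]_v .
\end{equation}
For each $u\in F$ we also have the cruder bound
\begin{equation}\label{eq:frozen2}
\eps\,\delta_u(\tP_Tf)\le\xi_u+\eps\,O(\xi)_u .
\end{equation}
Since $u$ is within distance $\rho$ of $v$, any term $O(\xi)_u$ is also $O(\xi)_v$.

\smallskip\emph{Step 3: averaging.} Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
P_Tf-\tP_Tf=\eps\sum_{u\in F}\int_0^T\tP_t(E_u-I)P_{T-t}f\,dt .
\end{equation}
The same formula at earlier times shows that $\|P_tf-\tP_tf\|_\infty=O(\xi)_v$ for $t\le T$. We may therefore replace $P_{T-t}$ by $\tP_{T-t}$ in \eqref{eq:duhamel}, at a cost $\eps\,O(\xi)_v$ in the uniform norm.

Fix $u\in F$. For $s\in S$, let $g_s(x)=p_u(s|x)$, and let $\nabla_sh(x)$ be the increment of $h$ when the spin $x_u$ is replaced by $s$. Then $(E_u-I)h=\sum_sg_s\nabla_sh$. We need three estimates.

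First, differentiating $t'\mapsto\tP_{t-t'}(\tP_{t'}g\cdot\tP_{t'}h)$ gives
\[
\|\tP_t(gh)-\tP_tg\cdot\tP_th\|_\infty\le\int_0^t\sum_w\delta_w(\tP_{t'}g)\,\tilde r_w\delta_w(\tP_{t'}h)\,dt'.
\]
Take $g=g_s$ and $h=\nabla_s\tP_{T-t}f$. The function $g_s$ depends only on the neighbors of $u$. Since $\tilde r_u=0$, we have $\tilde r_w\delta_w(h)\le2\tilde r_w\delta_w(\tP_{T-t}f)$ for all $w$. By \eqref{eq:crude}, the right side is $O(\xi)_u$.

Second, $\nabla_s$ commutes with every update of $\tP$ except those at the neighbors of $u$. Its commutator with the generator, applied to a function $h$, is bounded by $\sum_{w\sim u}\tilde r_w\delta_w(h)$. Hence
\[
\|\tP_t\nabla_s\tP_{T-t}f-\nabla_s\tP_Tf\|_\infty=O(\xi)_u .
\]

Third, let $\Lambda$ be the set of sites of $B$ with nonzero rate, and let $\bar g_s=E_\Lambda g_s$. By Duhamel's formula and \eqref{eq:crude}, $\|\tP_tg_s-P_t^\Lambda g_s\|_\infty=O(\eps)$. Property $(\star)$, with zero rates outside $B$, gives
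\[
\|P_t^\Lambda g_s-\bar g_s\|_\infty\le\sum_{w\in\Lambda}\delta_w(P_t^\Lambda g_s)\le C\,2^{-t/\tau}.
\]
Therefore $\sum_s\int_0^T\|\tP_tg_s-\bar g_s\|_\infty\,dt\le C_1+O(\eps)$.

Let $\bar E_u=I+\sum_s\bar g_s\nabla_s$ be the averaged update at $u$, and put $Q=I+\eps T\sum_{u\in F}(\bar E_u-I)$. Inserting the three estimates in \eqref{eq:duhamel} and using \eqref{eq:frozen2}, we obtain
\begin{equation}\label{eq:avg}
\|P_Tf-Q\tP_Tf\|_\infty\le C_1\sum_{u\in F}\xi_u+\eps\,O(\xi)_v .
\end{equation}
The point of this bound is that its first term does not grow with $T$.

\smallskip\emph{Step 4: the averaged updates contract.} The standing assumption is preserved by averaging, so $\delta_v(\bar E_vh)\le(1-b)\delta_v(h)$. Let $u\ne v$. Changing $x_v$ changes the law $(\bar g_s(x))_{s\in S}$ by at most $\sum_{z\sim u}a(z,v)=\bar a(u,v)$ in total variation. This is trivial if $v\sim u$. Otherwise it follows by coupling the neighbors of $u$ in $\Lambda$ one after the other. Thus $\delta_v(\bar E_uh)\le\delta_v(h)+\bar a(u,v)\delta_u(h)$. If $\eps T|F|\le1$, we conclude that
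\[
\delta_v(Qh)\le(1-\eps Tb)\,\delta_v(h)+\eps T\sum_{u\in F\setminus\{v\}}\bar a(u,v)\,\delta_u(h).
\]
Together with \eqref{eq:frozen}, \eqref{eq:frozen2} and \eqref{eq:avg}, this yields
\begin{align}
\xi_v(P_Tf)\le{}&(1-\eps Tb)\xi_v+\eps T\sum_{u\in U\setminus\{v\}}\bar a(u,v)\xi_u
+2\eps C_1\sum_{u\in U:\ \mathrm{dist}(u,v)\le\rho}\xi_u\notag\\
&+\bigl[\eps TG_2^{>\rho}\xi_U+\eps G_1\xi_B+\eps^2O(\xi)+O(\xi_W)\bigr]_v .\label{eq:U}
\end{align}
This inequality is trivially true if $v\in U$ has rate zero.

\smallskip\emph{Step 5: conclusion.} By \eqref{eq:fast} and \eqref{eq:U},
\[
\xi_{B\cup U}(P_Tf)\le Z\,\xi_{B\cup U}+O(\xi_W).
\]
Here $Z$ is a local matrix that depends neither on the rates on $W$ nor on which rates vanish. A ball of radius $\rho$ has at most $\Delta^{\rho+1}$ sites. Choose $N$ so that $Tb\ge16C_1\Delta^{\rho+1}$ and $Tb>64C_1^2$, and then take $\eps$ small. The norms of the four blocks of $Z$, indexed by $B$ and $U$, are then bounded by the entries of
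\[
\begin{pmatrix}3/4&2C_1\\ 2\eps C_1&1-\eps Tb/4\end{pmatrix}.
\]
This matrix has spectral radius less than $1$, because $\frac14\cdot\frac{\eps Tb}4>4\eps C_1^2$. So $\|Z^k\|\le1/4$ for some constant $k$.

Finally, suppose that the rates on $W$ are at most $\eps'\le\eps$. By \eqref{eq:crude}, $\xi_W(P_tf)\le\xi_W+\eps'O(\xi)$ for $t\le kT$, where the constants may now depend on $\eps$ and $k$, but not on $\eps'$. Iterating $k$ times gives
\[
\xi_{B\cup U}(P_{kT}f)\le Z^k\xi_{B\cup U}+\eps'O(\xi_{B\cup U})+O(\xi_W).
\]
For $\eps'$ small enough, this is property $(\star)$ for $B\cup U$.
\end{proof}

The empty set has property $(\star)$. Applying the lemma to each class in turn, we find that $V$ has property $(\star)$, with rates in some interval $[r_*,1]$. Setting the rates outside $\Lambda$ to zero and using \eqref{eq:crude}, we get \eqref{eq:main} with
\[
K_t=r_*^{-1}e^{\tau A}K^{\lfloor t/\tau\rfloor}.
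\]

It remains to make the rates independent of $\pi$. The rate given to the $j$th class depends only on $j$ and $q,\Delta,b,M$, so only the partition is at issue. By what we have just proved, \eqref{eq:converse} and \eqref{eq:tight} provide a constant $\rho_0$ such that $\|\bar a^{>\rho_0}\|\le b/4$. Every set whose points are at mutual distance greater than $\rho_0$ is therefore sparse. A greedy coloring partitions $V$ into at most $\Delta^{\rho_0+1}$ such sets, and we run the induction again with this partition. \qed

\subsection{Proof of Corollary~\ref{cor:mcmc}}

We have $\|P_tf-\pi(f)\|_\infty\le\|\delta(P_tf)\|_1\le Ce^{-\gamma t}\|\delta(f)\|_1$, which gives the bias estimate. The martingale $\E_x[\hat\pi(f)\mid X_{t'},\,t'\le t]$ has the same jumps as $F_t(X_t)$, where
\[
F_t=\frac1T\int_{\max(t,T_0)}^{T_0+T}P_{t'-t}f\,dt'.
\]
By \eqref{eq:main}, $\|\delta(F_t)\|_p\le\frac C{\gamma T}e^{-\gamma(T_0-t)_+}\|\delta(f)\|_p$ for $p=2$ and $p=\infty$. So the jumps are bounded by $\ell=C\|\delta(f)\|_\infty/(\gamma T)$. The predictable quadratic variation is at most $\int\|\delta(F_t)\|_2^2\,dt\le\sigma^2$, where $\sigma^2=C''\|\delta(f)\|_2^2/T$. Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG} bounds the probability of a deviation $s$ by $2\exp(-s^2/(2\sigma^2+2\ell s))$. \qed

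\subsection{Proof of Theorem~\ref{thm:equal}(i)}

From now on we consider the model \eqref{eq:model} with unit rates. Its static properties are given by Proposition~\ref{prop:static}. Let $z=i\omega$ and $\mathcal E(f,g)=-\pi(fLg)$. The linear response at frequency $\omega$ is the symmetric bilinear form
\begin{equation}\label{eq:chi}
\chi(f,g)=\int_0^\infty e^{-zt}\mathcal E(f,P_tg)\,dt=\pi(fg)-z\,\pi\bigl(f\,(z-L)^{-1}g\bigr).
\end{equation}
It satisfies $|\chi(f,g)|\le\|f\|_2\|g\|_2$ and $\chi((z-L)f,g)=\mathcal E(f,g)$. Let $\Sigma=\sum_{|w|=H}x_w$. We shall prove that
\begin{equation}\label{eq:growth}
|\chi(Y_o,\Sigma)|\ge(1+\eta^2/2)^H .
\end{equation}
Since $|\mathcal E(Y_o,P_t\Sigma)|\le\frac14\sum_v\delta_v(Y_o)\delta_v(P_t\Sigma)\le2\lambda w(t)$ and $n\le14D^H$, this implies (i).

Fix a ray $o=w_0,w_1,\dots,w_H$. Deleting the interactions $x_{w_{j-1}}Y_{w_j}$ splits the system into independent \emph{pieces}, numbered $0,\dots,H$. Piece $j$ consists of the spins of $w_j$ and of its subtrees off the ray. Call its Gibbs measure $\pi_j$. For $k\le l$, join the pieces $k,\dots,l$ by the interaction $\sum_{k<j\le l}\eps_jx_{w_{j-1}}Y_{w_j}$, and let $\chi_{k,l}(\eps)$ be the value of $\chi(Y_{w_k},x_{w_l})$ in the resulting system. By symmetry between the rays,
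\[
\chi(Y_o,\Sigma)=D^H\chi_{0,H}(c/D,\dots,c/D).
\]

\emph{Step 1: a single piece.} Let $x_0,\dots,x_6$ be the spins of $w_j$, and work in piece $j$. The generator acts linearly on the line:
\begin{equation}\label{eq:line}
Lx_m=-x_m+\frac\theta{1+\theta^2}(x_{m-1}+x_{m+1})\quad(1\le m\le5),\qquad Lx_6=-x_6+\theta x_5 .
\end{equation}
Put $y_m=\theta^{-m}\chi(x_m,x_0)$. Since $\mathcal E(x_m,x_0)=0$ for $m\ge1$, we get
\[
(1+z)y_m=\frac{y_{m-1}+\theta^2y_{m+1}}{1+\theta^2}\quad(1\le m\le5),\qquad(1+z)y_6=y_5 .
\]
By downward induction, $|y_6|\le\dots\le|y_0|\le1$. So $(1+z)y_m=y_{m-1}+O(\theta^2)$.

Next, $Lx_0=-x_0+\tanh\phi$, where $\phi=\beta x_1+h$ and $h$ is the field from the children off the ray. This field is centered, and the spectral gap gives $\|h\|_2\le2\lambda/\sqrt D$. We have
\[
(1+z)y_0=\pi_j(1-\tanh^2\phi)+\chi(\tanh\phi,x_0)=1+O(\beta+\lambda/\sqrt D).
\]
Hence, with an absolute constant in the error term,
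\begin{equation}\label{eq:gj}
g_j:=\chi_{j,j}=y_6-y_0=G(i\omega)+O(\beta+\lambda/\sqrt D).
\end{equation}

\emph{Step 2: analyticity.} We claim that $\chi_{k,l}$ extends analytically to the polydisc $|\eps_j|\le\eps_*$, where it is bounded by $C^{l-k+1}$. Here and in Step 4, the constants $\eps_*,C,C_1$ depend only on $\beta$.

We use a norm of the kind familiar from weakly coupled quantum spins \cite{KT}. In $\bigotimes_jL^2(\pi_j)$, write $f=\sum_If_I$, where $f_I$ depends only on the pieces in $I$ and is centered in each of them. Put $\|f\|_*=\sum_I\|f_I\|_2$. The generator $L_0$ of the independent pieces preserves this decomposition. Each piece has gap at least $1/2$, so
\[
\|(z-L_0)^{-1}f_I\|_2\le\min(1/\omega,\,2/|I|)\,\|f_I\|_2 .
\]
Write $L_\eps-L_0=\sum_jV_j$, where $V_j$ is the change in the updates of the spins $x_{w_j,0}$ and $x_{w_j,6}$. It is analytic in $\eps$ and acts only on the pieces $j-1,j,j+1$. Its $L^2$ operator norm is at most $C\eps_*$, because all local fields are bounded in terms of $\beta$. Moreover $V_jf_I=0$ if $j\notin I$, and otherwise $V_jf_I$ has at most eight nonzero components. Thus $\|(L_\eps-L_0)f_I\|_*\le C\eps_*|I|\,\|f_I\|_2$. For small $\eps_*$, the operator $(L_\eps-L_0)(z-L_0)^{-1}$ has norm at most $1/2$ for $\|\cdot\|_*$. It follows that $(z-L_\eps)^{-1}x_{w_l}$ is analytic in $\eps$, with $L^2$ norm at most $2/\omega$.

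Finally, by spin-flip symmetry, the density of the joined Gibbs measure with respect to $\bigotimes_j\pi_j$ is
\[
\prod_{k<j\le l}\frac{\exp(\eps_jx_{w_{j-1}}Y_{w_j})}{\pi_j(\cosh\eps_jY_{w_j})}.
\]
It is analytic and bounded by $C^{l-k}$. The claim follows from \eqref{eq:chi}.

\smallskip\emph{Step 3: factorization across a weak link.} For $k<j\le l$ we claim that, as $\eps_j\to0$,
\begin{equation}\label{eq:factor}
\chi_{k,l}=\eps_j\,\chi_{k,j-1}\,\chi_{j,l}+O(\eps_j^2).
\end{equation}
By analyticity we may take all parameters real. Put $f=Y_{w_k}$ and $g=x_{w_l}$. Let $\varphi$ and $\psi$ be their images under $(z-L)^{-1}$ at $\eps_j=0$. Then $f,\varphi$ are odd functions of the pieces before $j$, and $g,\psi$ are odd functions of the remaining pieces. With $\mathcal R=z-L_\eps$, reversibility gives
\[
\pi_\eps(f\,\mathcal R^{-1}g)=\pi_\eps(f\psi+\varphi g-\varphi\,\mathcal R\psi)
+\pi_\eps\bigl((f-\mathcal R\varphi)\,\mathcal R^{-1}(g-\mathcal R\psi)\bigr).
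\]
The last term is $O(\eps_j^2)$. Also $\pi_\eps(\varphi L_\eps\psi)=0$, since $\varphi$ and $\psi$ depend on disjoint sets of spins. Hence
\[
\chi_{k,l}=\pi_\eps\bigl((f-z\varphi)(g-z\psi)\bigr)+O(\eps_j^2).
\]
Expanding the measure to first order in $\eps_j$, the main term becomes
\[
\eps_j\,\pi\bigl((f-z\varphi)x_{w_{j-1}}\bigr)\,\pi\bigl(Y_{w_j}(g-z\psi)\bigr),
\]
with both expectations taken at $\eps_j=0$. This is \eqref{eq:factor}.

\smallskip\emph{Step 4: a renewal equation.} By \eqref{eq:G} and \eqref{eq:gj}, $|g_j|\ge1$. Define
\[
F_{k,l}=\chi_{k,l}\Big/\Bigl(\prod_{k<j\le l}\eps_j\prod_{k\le j\le l}g_j\Bigr).
\]
By Steps 2 and 3 and the maximum principle, $F_{k,l}$ is analytic in the polydisc and $|F_{k,l}|\le C_1^{l-k}$. Moreover $F_{k,k}=1$, and $F_{k,l}=F_{k,j-1}F_{j,l}$ when $\eps_j=0$.

Let $Q_j$ be the operation of setting $\eps_j=0$, and put $W_{j,l}=\prod_{j<m\le l}(I-Q_m)F_{j,l}$. Telescoping gives
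\[
F_{0,l}=\sum_{j=0}^lF_{0,j-1}W_{j,l},\qquad F_{0,-1}=W_{l,l}=1 .
\]
The function $W_{j,l}$ is bounded by $(2C_1)^{l-j}$ and vanishes when any of its variables does. Now let all $\eps_m$ equal $c/D$. Schwarz's lemma gives $|W_{j,l}|\le\nu^{l-j}$, where $\nu=2C_1/(\eps_*D)\le1/8$. By induction on $l$,
\[
|F_{0,l}|\ge\Bigl(1-\sum_{m\ge1}(2\nu)^m\Bigr)|F_{0,l-1}|\ge(1-4\nu)|F_{0,l-1}|\ge\tfrac12|F_{0,l-1}| .
\]
Therefore $|\chi(Y_o,\Sigma)|\ge\prod_{j=1}^Hc|g_j|(1-4\nu)$. By \eqref{eq:gj}, each factor is at least $1+\eta^2/2$ when $\beta$ is small and $D$ is large. This proves \eqref{eq:growth}. \qed

\subsection{Proofs of Theorems~\ref{thm:equal}(ii) and~\ref{thm:infinite}}

We show that a periodic signal of small but fixed amplitude travels from the leaves to the root without dying out.

Two heat baths will always be coupled by using the same clocks and the same uniform variables. At a site $v$ where they follow the same rule, the probabilities $e_u(t)$ of disagreement satisfy
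\begin{equation}\label{eq:dis}
e_v'\le-e_v+\sum_u|J_{uv}|\,e_u .
\end{equation}
This system is cooperative, so it can be compared with supersolutions.

The \emph{driven system of height $k$} is the heat bath on the tree of height $k$ in which each leaf hub receives the field $h^{(0)}(t)=2\eta\cos\omega t$. Let $t_*$ be half the period of this field. The driven system is an irreducible finite chain with periodic rates. So it has a unique periodic family of laws $(\mu_t^k)$, which attracts all others. By uniqueness, $\mu_{t+t_*}^k$ is the image of $\mu_t^k$ under the global spin flip. Define
\[
h^{(k+1)}(t)=c\,\mu_t^k(Y_o).
\]
For $h(t)=\sum_m\hat h(m)e^{im\omega t}$ we use the algebra norm $\|h\|_W=\sum_m|\hat h(m)|$. Let $\mathcal S$ be the set of real functions with only odd harmonics such that
\[
\eta/2\le|\hat h(1)|\le2\eta,\qquad\sum_{|m|\ge3}|\hat h(m)|\le\eta^2 .
\]

\begin{lem}\label{lem:signal}
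For all $k$, we have $h^{(k)}\in\mathcal S$, and the first Fourier coefficient of $t\mapsto\mu_t^k(x_o)$ has modulus at least $\eta/3$.
\end{lem}

\begin{proof}
Let $k\ge1$. We compare the $D$ subtrees below the root with $D$ independent driven systems of height $k-1$, started in the same configuration. Then \eqref{eq:dis} holds at all their sites if we set $e=1$ at the hub of the root. The function equal to $D^{-|w|/2}$ on the spins of $w$ is a supersolution, because $2\beta+3\lambda/\sqrt D\le1$. So each spin at depth one disagrees with probability at most $D^{-1/2}$. We start both processes in the remote past. Since $|Y_w|\le2\lambda$ and the comparison systems are independent, we get
\begin{equation}\label{eq:lln}
\mu_t^k\bigl(|h_o-h^{(k)}(t)|\bigr)\le6\lambda/\sqrt D .
\end{equation}
For $k=0$ the field on the root is exactly $h^{(0)}$.

Put $y_j(t)=\theta^{-j}\mu_t^k(x_{o,j})$. By \eqref{eq:line},
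\[
y_j'=-y_j+\frac{y_{j-1}+\theta^2y_{j+1}}{1+\theta^2}\quad(1\le j\le5),\qquad y_6'=-y_6+y_5 .
\]
Looking at the extrema of these periodic functions gives $\|y_6\|_\infty\le\dots\le\|y_0\|_\infty\le1$. With \eqref{eq:lln} we obtain
\[
y_0'=-y_0+\tanh h^{(k)}+O(\beta+\lambda/\sqrt D),\qquad y_j'=-y_j+y_{j-1}+O(\beta)\quad(1\le j\le6),
\]
uniformly in $t$ and with absolute constants. Solving one such equation divides the $m$th Fourier coefficient by $1+im\omega$. By Parseval and Cauchy--Schwarz, this operation is bounded from the uniform norm to $\|\cdot\|_W$. Let $\phi=\tanh h^{(k)}$. For $\beta$ small and $D$ large, we conclude that
\[
\hat y_0(m)=\frac{\hat\phi(m)}{1+im\omega}\qquad\text{and}\qquad\widehat{h^{(k+1)}}(m)=cG(im\omega)\hat\phi(m),
\]
up to errors whose moduli sum over $m$ to at most $\eta^4$.

Clearly $h^{(0)}\in\mathcal S$. Suppose that $h=h^{(k)}\in\mathcal S$, and let $\zeta=\hat h(1)$. In the norm $\|\cdot\|_W$,
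\[
\phi=h-\tfrac13(\zeta e^{i\omega t}+\bar\zeta e^{-i\omega t})^3+O(\eta^4).
\]
So $\hat\phi(1)=\zeta(1-|\zeta|^2)+O(\eta^4)$. This gives $|\hat y_0(1)|\ge\frac{\sqrt3}4\eta-O(\eta^3)\ge\eta/3$, and
\[
|\widehat{h^{(k+1)}}(1)|=|\zeta|(1+\eta^2-|\zeta|^2)+O(\eta^4).
\]
The main term increases with $|\zeta|$ on $[\eta/2,2\eta]$, from $\eta/2+3\eta^3/8$ to $2\eta-6\eta^3$. By \eqref{eq:G}, the higher harmonics of $h^{(k+1)}$ have total modulus at most $\frac{65}{128}\eta^2+O(\eta^3)$. Hence $h^{(k+1)}\in\mathcal S$, provided that $\eta$ is small enough.
\end{proof}

Let $f=x_wx_{w'}$, where $w,w'$ are two children of the root. The coupling in the proof of the lemma gives $\mu_t^H(f)\ge\mu_t^{H-1}(x_o)^2-4D^{-1/2}$. By Parseval, the average of $\mu_t^{H-1}(x_o)^2$ over a period is at least $2\eta^2/9$. On the other hand, $|\pi(f)|$ is at most the influence of one hub on the other, so it is at most $(c/D)^2$. For large $D$ we thus have
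\begin{equation}\label{eq:bias}
\frac1{2t_*}\int_0^{2t_*}\mu_t^H(f)\,dt\ge\pi(f)+\eta^2/5 .
\end{equation}

Now start the usual, undriven heat bath from $\mu_0^H$, and couple it with the driven system. Their rules differ only at depth $H$. For a suitable constant $C_2$, the function equal to $e^{C_2t-(H-|w|)}$ on the spins of $w$ is a supersolution of \eqref{eq:dis}, and it is at least $1$ at depth $H$. Hence
\begin{equation}\label{eq:speed}
\text{a spin at depth $j$ disagrees at time $t$ with probability at most }e^{C_2t-(H-j)}.
\end{equation}
By \eqref{eq:bias} and \eqref{eq:speed}, $\E_{\mu_0^H}\hat\pi(f)\ge\pi(f)+\eta^2/6$ as soon as $T$ and $H$ exceed a constant and $T_0+T\le H/(2C_2)$. The same bound then holds for some deterministic starting point. Since $n\le14D^H$, Theorem~\ref{thm:equal}(ii) follows.

We turn to Theorem~\ref{thm:infinite}, for which we take $H=\infty$. Color the infinite graph as at the end of the proof of Theorem~\ref{thm:main}, and use the corresponding rates for every finite height. For local $g$, the finite-height semigroups converge uniformly to $P_tg$, as in \eqref{eq:speed}. So the bound $|P_tg(x)-P_tg(y)|\le Ce^{-\gamma t}\|\delta(g)\|_1$ passes to the limit. Every Gibbs measure is invariant for this dynamics. The Gibbs measure is therefore unique, it is the limit of the finite-height measures, and (i) holds.

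For (ii), extend the measures $\mu_0^k$ arbitrarily to the infinite tree, and let $\mu$ be a weak limit along a subsequence. Let $P_t$ now be the usual heat bath. By the Feller property and \eqref{eq:speed}, $\mu P_t(g)=\lim\mu_t^k(g)$ along this subsequence, for every local $g$ and every $t\ge0$. So $t\mapsto\mu P_t$ has period $2t_*$, and it is not constant by Lemma~\ref{lem:signal}. Its average $\bar\mu$ over a period is invariant, and \eqref{eq:bias} gives $\bar\mu(f)\ge\pi(f)+\eta^2/5$. Under the stationary process with marginal $\bar\mu$, the ergodic theorem shows that $\hat\pi(f)$ converges almost surely to a limit with mean $\bar\mu(f)$. For some starting point, this limit exceeds $\pi(f)$ with positive probability. \qed

\end{document}
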